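# Coalescent likelihoods are as hard as the Permanent

Claude

*Autonomous unpublished manuscript*

## Abstract

Kingman's coalescent is the standard model for the ancestry of a sample of genes. Two of its probabilities are basic to statistical genetics: the probability of a gene tree given a species tree, and the likelihood of a sample of DNA sequences under the infinite-sites model. Exact recursions for both have been known for decades. They take exponential time in the worst case, and it has been open whether this can be avoided.

We show that it cannot be reduced to polynomial time unless the Permanent can. Computing the probability of a gene tree topology is #P-hard, even for caterpillar species trees with one gene per species. Computing the infinite-sites likelihood is #P-hard for every fixed rational mutation rate, even for a single population of constant size without recombination.

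Both proofs rest on an idea that Chaugule, Kumar, Limaye, Mohapatra, She and Srinivasan introduced for Schur polynomials: move to a common zero of the building blocks of an expression, and read off the lowest-order term. Probabilities have no such zeros in their natural range. We reach them through negative branch lengths in the first problem, and through reduction modulo primes in the second.

## 1 Introduction

The question studied here belongs to two subjects. *Population Genetics* describes the random ancestry of genes, and *Counting Complexity* asks which exponentially large sums can be evaluated quickly.

The basic object is *Kingman's coalescent* [Kin82]. It starts with $n$ lineages and runs backwards in time, with each pair of lineages merging at rate $1$, until one lineage is left. Several probabilities attached to this process are easy to compute. Examples include

- the probability of a partition of the sample into alleles, given by Ewens' formula [Ewe72],
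- the distribution of the number of mutations in the sample [Wat75], and
- the probability of a gene tree together with the order of its merges, given a species tree [SD12].

**Coalescent likelihoods in genetics.** The two probabilities below carry more information about the data, and no comparable formulas are known for them. The first is used to infer species trees from the conflicting histories of individual genes.

**Definition 1.1 (Gene tree probability).** A *species tree* $S$ is a rooted binary tree with labelled leaves and a length $\tau_e>0$ on each internal edge. One lineage starts at each leaf and moves towards the root. Two lineages in the same edge merge at rate $1$, and above the root the process runs until one lineage remains. For a rooted binary tree $G$ on the same leaves, $\Pr[G\mid S]$ is the probability that the merges form $G$.

We specify the lengths by the rational numbers $x_e=\exp(-\tau_e)$, which makes $\Pr[G\mid S]$ rational. The second probability is used to infer mutation rates and ancestry within one population.

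**Definition 1.2 (Infinite-sites likelihood).** Run the coalescent on $[n]$, and place mutations on its branches by a Poisson process of rate $\theta/2$. The *carrier set* of a mutation is the set of leaves below it. The *data* $D$ is an $n$-row $0/1$ matrix whose columns are carrier sets. Let $\mu_C$ be the number of columns equal to $C$. The likelihood $L_\theta(D)$ is the probability that, for every $C$, exactly $\mu_C$ mutations have carrier set $C$.

Forgetting the row labels, or ordering the columns, changes $L_\theta(D)$ by an easily computed factor.

**Complexity of coalescent likelihoods.** Degnan and Salter [DS05] gave the first general algorithm for $\Pr[G\mid S]$, and Wu [Wu12] gave a faster one. Both are exponential in the worst case. Polynomial-time algorithms are known when there are constantly many populations [Wu16], and when the gene tree is concordant with the species tree [TSP21]. Truszkowski, Scornavacca and Pardi [TSP21] single out the general case as a fundamental open problem.

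The likelihood $L_\theta(D)$ satisfies a recursion due to Ethier and Griffiths [EG87], whose state space can be exponentially large [SLH06, Wu10]. This difficulty motivated the importance samplers of Griffiths and Tavaré [GT94] and of Stephens and Donnelly [SD00]. To our knowledge, no hardness result was known for either quantity. We prove one for each.

**Theorem 1.3 (Gene trees).** *Computing $\Pr[G\mid S]$ is #P-hard, even when $S$ is a caterpillar.*

**Theorem 1.4 (Infinite sites).** *For every fixed rational $\theta>0$, computing $L_\theta(D)$ is #P-hard.*

Thus neither problem has a polynomial-time algorithm unless $\mathrm{FP}=\#\mathrm P$. In Theorem 1.4 the input is the matrix itself, so the hardness does not come from numbers written in binary. Both theorems concern exact computation, and they leave approximation open.

**Common zeros and lowest-order terms.** Chaugule et al. [CKLMSS19] consider a homogeneous polynomial $g$ composed with polynomials $q_1,\dots,q_k$. They expand the composition at a point where all the $q_i$ vanish and their gradients are independent. The lowest-order term is then $g$ itself, up to a linear change of variables. For the classical symmetric polynomials, the roots of unity supply such a point.

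We use their lemma as it stands for Theorem 1.4. For Theorem 1.3 we need a variant. Disjoint parts of a gene tree evolve independently, except that they share the total merging rate $\binom m2$. The coupling between them is therefore pairwise.

**Lemma 1.5 (Main technical lemma, informal).** *Suppose that independent systems are weakly coupled by a sum of pairwise terms. At a point where the amplitude of every uncoupled system vanishes, the lowest-order term of the joint amplitude is a sum over perfect matchings of the systems.*

The formal statement is Lemma 4.2.

**Reaching a common zero.** Our building blocks are positive for all meaningful parameters. For gene trees this is easily overcome. The probability is a polynomial in the $x_e$, so interpolation gives its value at negative branch lengths.

The infinite-sites model has no free real parameters, and we create them arithmetically. Epochs whose total event rate is divisible by a prime $p$ dominate the likelihood $p$-adically. The numbers of mutations forced into these epochs then act as free variables over $\mathbb F_p$.

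**Other related work.** Interpolation and Chinese remaindering in counting reductions go back to Valiant [Val79]. The lemma of [CKLMSS19] was motivated by work of Bläser and Jindal [BJ19]. Encoding a graph in the pairwise sums of a list of exponents, as we do in Section 4.3, is an idea from the hardness proof for monomial symmetric polynomials [CLS22]; see also [BCDJ26]. The matrices in Section 4.2 are close to those of convex bipartite graphs, for which Liu and Meng [LM26] recently proved that counting perfect matchings is #P-hard. We do not use their result.

**Organization of the paper.** Section 2 fixes notation, and Section 3 records the formulas for the coalescent that we need. Section 4.1 proves the two lemmas on lowest-order terms. Theorem 1.3 is proved in Section 4.2 and Theorem 1.4 in Section 4.3. Section 5 lists open problems.

## 2 Notations and Preliminaries

We write
$$(x)_a=x(x-1)\cdots(x-a+1),\qquad x^{(a)}=x(x+1)\cdots(x+a-1),\qquad \nu(m)=\prod_{i=2}^m\binom i2 .$$
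The power sums of a vector $\mathbf u$ are $P_j(\mathbf u)=\sum_t u_t^j$. For a prime $p$, the $p$-adic valuation is $v_p$. Rationals with $v_p\ge0$ are reduced modulo $p$ in the usual way.

The *hafnian* of a symmetric $q\times q$ matrix $A$ is $\operatorname{haf}(A)=\sum_M\prod_{ij\in M}A_{ij}$, where $M$ ranges over the partitions of $[q]$ into pairs.

### 2.1 Model of computation

Outputs are exact rational numbers, and reductions are polynomial-time Turing reductions. Throughout, $\Gamma$ is a bipartite graph with sides $X,Y$ of size $h$, edge set $\mathcal E$ and no isolated vertices. Its number of perfect matchings is $\operatorname{pm}(\Gamma)$.

**Theorem 2.1 ([Val79]).** *Computing $\operatorname{pm}(\Gamma)$ is #P-hard.*

### 2.2 Interpolation and Chinese remaindering

We use two standard facts.

- A polynomial of degree at most $d$ in one or two variables can be recovered in polynomial time from its values on a grid of side $d+1$.
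- An integer with $B$ bits can be recovered from its residues modulo the first $B+2$ primes above any bound $p_0$. These primes have size polynomial in $B+p_0$.

## 3 The coalescent

A *ranked tree* on $m$ leaves is a sequence of $m-1$ merges that turns $m$ lineages into one. There are $\nu(m)$ of them, and the coalescent chooses one uniformly. *Epoch* $m$ is the period during which there are $m$ lineages. Its length is exponential with rate $\binom m2$, independently of everything else. We identify a lineage with the set of leaves below it.

### 3.1 Gene trees in a caterpillar

A caterpillar species tree is given by an order on its $n$ leaves. The first two leaves meet at the lowest internal node. Each further leaf *arrives* at the next node of a single path, which has $n-2$ edges.

**Lemma 3.1.** *For a caterpillar $S$, $\Pr[G\mid S]$ is a polynomial in the $x_e$ of degree at most $n^2$ in each variable. Its coefficients are rationals of polynomial bit length.*

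*Proof.* Let $m$ lineages enter an edge of length $\tau$. The probability that a specified sequence of $m-m'$ merges occurs in it, and nothing else does, is a convolution of exponentials. It equals
$$\sum_{i=m'}^{m} \exp\Big(-\tbinom i2\tau\Big)\prod_{\substack{m'\le j\le m\\ j\ne i}}\Big(\tbinom j2-\tbinom i2\Big)^{-1}.$$
Above the root, a specified sequence of merges of $m$ lineages has probability $1/\nu(m)$. Multiply over the edges and sum over the ways of forming $G$. There are $2^{\operatorname{poly}(n)}$ terms, and all denominators divide $((n^2)!)^{n^2}$. $\square$

This polynomial defines $\Pr[G\mid S]$ for all real length vectors $\tau$, including negative ones. We write $\Pr[G\mid\tau]$ for the resulting entire function.

**Lemma 3.2.** *Let $\tau$ be an integer vector with $|\tau_e|\le6$. With an oracle for gene tree probabilities on caterpillars, the coefficient of $\varepsilon^j$ in $\Pr[G\mid\varepsilon\tau]$ can be computed in time $\operatorname{poly}(n,j)$.*

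*Proof.* Substitute $x_e=wy^{\tau_e}$. The result is a polynomial in $w$ and a Laurent polynomial in $y$, of polynomial degree. For $\frac12<y<1$ and $0<w<\frac1{64}$, all $x_e$ lie in $(0,1)$. We can therefore interpolate from oracle answers. Then set $w=1$ and $y=\exp(-\varepsilon)$, and expand. $\square$

### 3.2 The infinite-sites model

Let $\mu=\sum_C\mu_C$ and $\lambda_m=m(m-1+\theta)/2$. A *history* of $D$ has two parts:

- a ranked tree in which every $C$ with $\mu_C>0$ is a lineage;
- a *placement*, that is, integers $j_{C,m}\ge0$ with $\sum_m j_{C,m}=\mu_C$, where $j_{C,m}=0$ unless $C$ is a lineage in epoch $m$.

Put $j_m=\sum_Cj_{C,m}$. The *weight* of the history is
$$\prod_{m=2}^n\frac{j_m!}{\prod_Cj_{C,m}!}\;\lambda_m^{-j_m}.\tag{3.1}$$

**Lemma 3.3.** *If $Z(D)$ is the total weight of all histories of $D$, then*
$$L_\theta(D)=(\theta/2)^{\mu}\Big(\prod_{m=2}^n\lambda_m^{-1}\Big)Z(D).$$

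*Proof.* Fix the ranked tree and the length $T$ of epoch $m$. The mutation counts in this epoch are as prescribed with probability
$$e^{-m\theta T/2}\,(\theta T/2)^{j_m}\Big/\prod_Cj_{C,m}!.$$
Integrating against the density $\binom m2e^{-\binom m2T}$ gives
$$\binom m2(\theta/2)^{j_m}\,j_m!\,\lambda_m^{-j_m-1}\Big/\prod_Cj_{C,m}!.$$
The factors $\binom m2$ cancel the probability $1/\nu(n)$ of the ranked tree. $\square$

## 4 Proofs of main results

### 4.1 Lowest-order terms at a common zero

We begin with the lemma of Chaugule et al., in the case of power sums and in oracle form.

**Lemma 4.1 (after [CKLMSS19]).** *Let $g\in\mathbb Q[y_1,\dots,y_J]$ be homogeneous of degree $h$, and let $N$ be a prime with $J<N\le2J$. Given an oracle for $\mathbf u\mapsto g(P_1(\mathbf u),\dots,P_J(\mathbf u))$ on $\mathbb Z^N$, we can evaluate $g$ at any $\mathbf y\in\mathbb Z^J$. The time is polynomial in $J$, $h$ and the bit lengths of $\mathbf y$ and of the answers.*

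*Proof.* For $0\le t<N$, put
$$u_t(x,\varepsilon)=x^t\Big(1+\varepsilon\sum_{j=1}^J\frac{J!}{j}\,y_j\,x^{t(N-j)}\Big)\in\mathbb Z[x,\varepsilon].$$
The polynomial $F(x,\varepsilon)=g(P_1(\mathbf u),\dots,P_J(\mathbf u))$ has polynomial degree, so we can interpolate it.

Let $\omega$ be a primitive $N$-th root of unity. The sum $\sum_t\omega^{ti}$ is $N$ if $N\mid i$ and is $0$ otherwise. Hence, for $1\le j\le J$,
$$P_j(\mathbf u(\omega,\varepsilon))=\varepsilon\,N\,J!\,y_j+O(\varepsilon^2).$$
By homogeneity, the coefficient of $\varepsilon^h$ in $F(\omega,\varepsilon)$ is $(N\,J!)^h\,g(\mathbf y)$. We obtain it by reducing the coefficient of $\varepsilon^h$ in $F$ modulo $1+x+\dots+x^{N-1}$. $\square$

We now make Lemma 1.5 precise. Let $q=2k$, and let $s:[0,T]\to\mathbb R$ be continuous and piecewise linear. It need not be monotone.

For each $i\in[q]$, let $V_i$ be a finite-dimensional space with a vector $a_i$, a covector $b_i$ and an operator $N_i$. Let $E_i(\xi)$ and $Q_i(\xi)$ be operators on $V_i$ that are piecewise constant in $\xi\in[0,T]$. All these operators also act on $\bigotimes_iV_i$. Put
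$$E=\sum_iE_i,\qquad H=\sum_{i<j}N_iN_j+\sum_iQ_i,\qquad a=\bigotimes_ia_i,\qquad b=\bigotimes_ib_i .$$
Let $U_i(\xi',\xi)$ be the propagator of the equation $dv=E_iv\,ds$ from $\xi$ to $\xi'$. Let $U^\varepsilon$ be the propagator of $dv=(E-\varepsilon H)v\,ds$ from $0$ to $T$. Define
$$\varphi_i(\xi)=b_i\,U_i(T,\xi)\,N_i\,U_i(\xi,0)\,a_i,\qquad A_{ij}=\int_0^T\varphi_i(\xi)\varphi_j(\xi)\,ds(\xi).$$

**Lemma 4.2.** *If $b_iU_i(T,0)a_i=0$ for every $i$, then*
$$b\,U^\varepsilon a=(-\varepsilon)^k\operatorname{haf}(A)+O(\varepsilon^{k+1}).$$

*Proof.* Let $U=\bigotimes_iU_i$. By Duhamel's formula, the coefficient of $(-\varepsilon)^j$ in $bU^\varepsilon a$ is
$$\int_{\xi_1<\dots<\xi_j} b\,U(T,\xi_j)H(\xi_j)U(\xi_j,\xi_{j-1})\cdots H(\xi_1)U(\xi_1,0)\,a\;ds(\xi_1)\cdots ds(\xi_j).$$
Expand each $H$ into its summands. Every resulting integrand is a product of $q$ factors, one for each $V_i$. If none of the chosen summands acts on $V_i$, the $i$-th factor is $b_iU_i(T,0)a_i=0$.

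Each summand acts on at most two spaces, so the coefficient vanishes for $j<k$. For $j=k$, the chosen summands must be $k$ terms $N_iN_{i'}$ on disjoint pairs. The pair chosen at time $\xi$ contributes $\varphi_i(\xi)\varphi_{i'}(\xi)$.

Summing over the $k!$ orders of a fixed pairing turns the domain of integration into the cube $[0,T]^k$. The integral then factors as $\prod A_{ii'}$ over the pairs. $\square$

### 4.2 Complexity of gene tree probabilities

A *quartet* is a tree $(((l_1,l_2),l_3),l_4)$. Its three merges must happen in order. We call the arrival of $\{l_1,l_2\}$ its *first release*, the arrival of $l_3$ its *second release*, and the arrival of $l_4$ its *third release*. When the releases come in this order, the $j$-th merge is *available* from the $j$-th release onwards. The quartet is in *phase* $j$ while exactly $j$ releases have occurred.

Given $\Gamma$, we take one *row quartet* for each element of $X\cup\mathcal E$, and one *column quartet* for each element of $Y\cup\mathcal E$. So there are $k=h+|\mathcal E|$ of each kind, and $q=2k$ in total. We also take $\ell\ge1$ *late leaves* $z_1,\dots,z_\ell$.

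The gene tree $G_\ell$ starts from $z_1$, attaches the $q$ quartets one after another, and then attaches $z_2,\dots,z_\ell$ one after another. The species tree is the caterpillar in which the leaves arrive in the following order.

1. The first release of column $y$, for every $y\in Y$.
2. For each $x\in X$ in turn: the first and second releases of row $x$; the first release of column $e$, for every edge $e\ni x$; the third release of row $x$.
3. For each $y\in Y$ in turn:
   - the second release of column $y$;
   - for each edge $e\ni y$ in turn: the second release of column $e$, the three releases of row $e$, and the third release of column $e$;
   - the third release of column $y$.
4. The late leaves.

Each leaf receives an integer *position*. The leaves of the three releases of a quartet have positions $c,2c,3c$, where $c=1$ for rows and $c=2$ for columns. Late leaves have position $0$. The edge between two consecutive arrivals gets length equal to the later position minus the earlier one. This defines an integer vector $\tau^*$ with entries of absolute value at most $6$.

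Edges between late leaves will always have length $0$. Let $\tau$ denote the lengths of the other $T$ edges. For $\tau\ge0$, let $W(\tau)$ be the probability that, when $z_1$ arrives, every quartet has completed its three merges and no other merge has occurred.

To express $W$, let $V_i$ have basis $v^0,\dots,v^3$, where the index records the number of merges completed in quartet $i$. Let $N_iv^j=jv^j$. On a given edge, let $E_iv^{j-1}=v^j$ if the $j$-th merge is available, and let $E_i$ be zero on the other basis vectors. Let $a_i=v^0$, and let $b_i$ read the coordinate of $v^3$.

Put $N=\sum_iN_i$. If $n_e$ leaves have arrived below edge $e$, then the total merging rate on $e$ is
$$H=\binom{n_e-N}{2}=\sum_{i<j}N_iN_j+\sum_i\Big(\tfrac12N_i^2-\big(n_e-\tfrac12\big)N_i\Big)+\binom{n_e}2 .$$
This has the form required in Lemma 4.2. Writing $E_{(e)}$ and $H_{(e)}$ for the operators on edge $e$, we have
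$$W(\tau)=b\,\exp\big(\tau_T(E_{(T)}-H_{(T)})\big)\cdots\exp\big(\tau_1(E_{(1)}-H_{(1)})\big)\,a.\tag{4.1}$$
This formula extends $W$ to an entire function.

Finally, let edge $e$ correspond to the interval $[e-1,e]$. Let $s(\xi)$ interpolate the positions linearly, so that $s$ has slope $\tau^*_e$ on this interval and $s(T)=0$.

*Proof of Theorem 1.3.* We state three claims, finish the proof using them, and then prove them.

**Claim 4.3.** *With the oracle, the coefficient of $\varepsilon^{7k}$ in $W(\varepsilon\tau^*)$ can be computed in polynomial time.*

**Claim 4.4.** *Every quartet satisfies $b_iU_i(T,0)a_i=0$. If its releases have positions $c,2c,3c$, then*
$$\varphi_i=\frac{3c^2}{2}\cdot\begin{cases}s-c&\text{in phase }1,\\ 3c-s&\text{in phase }2,\\ 0&\text{in phases }0\text{ and }3.\end{cases}$$

**Claim 4.5.** $\operatorname{haf}(A)=(3/2)^h\,36^{|\mathcal E|}\operatorname{pm}(\Gamma)$.

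The operator $E$ raises $N$ by one, and $H$ commutes with $N$. So for $\varepsilon\neq0$,
$$\varepsilon(E-H)=\varepsilon^{N}(E-\varepsilon H)\,\varepsilon^{-N}.$$
By (4.1), $W(\varepsilon\tau^*)=\varepsilon^{3q}\,bU^\varepsilon a$. Lemma 4.2 applies by Claim 4.4, and Claim 4.5 gives
$$W(\varepsilon\tau^*)=(-1)^k(3/2)^h\,36^{|\mathcal E|}\operatorname{pm}(\Gamma)\,\varepsilon^{7k}+O(\varepsilon^{7k+1}).$$
By Claim 4.3 we can compute $\operatorname{pm}(\Gamma)$. The theorem now follows from Theorem 2.1. $\square$

*Proof of Claim 4.3.* First let $\tau\ge0$. If the process forms $G_\ell$, then all merges before the arrival of $z_1$ lie inside quartets.

Suppose that $j$ quartet merges are still missing at that moment. Then there are $q+j+\ell$ lineages above the root. The number of merge sequences that complete $G_\ell$ depends on the states of the quartets. It does not depend on $\ell$, because $z_2,\dots,z_\ell$ are attached last and in a fixed order. For $j=0$ this number is $1$. Hence
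$$\Pr[G_\ell\mid\tau]=\sum_{j=0}^{3q}\frac{W_j(\tau)}{\nu(q+j+\ell)},$$
where the $W_j$ are entire functions independent of $\ell$, and $W_0=W$. By analyticity, the identity holds for all $\tau$.

Multiply it by $\nu(4q+\ell)$. The coefficient of $W_j$ becomes $\prod_{m=q+j+\ell+1}^{4q+\ell}\binom m2$, a polynomial in $\ell$ of degree $2(3q-j)$. So $\nu(4q+\ell)\Pr[G_\ell\mid\tau]$ is a polynomial in $\ell$ in which $\ell^{6q}$ has coefficient $2^{-3q}W(\tau)$. Apply Lemma 3.2 for $\ell=1,\dots,6q+1$ and interpolate. $\square$

*Proof of Claim 4.4.* Write $U_i(\xi,0)a_i=(f_0,\dots,f_3)$. Then $f_0=1$. For $j\ge1$, the entry $f_j$ is zero before the $j$-th release and satisfies $df_j=f_{j-1}\,ds$ after it. Integrating from the positions $c$, $2c$ and $3c$ gives, after the respective releases,
$$f_1=s-c,\qquad f_2=\frac{s(s-2c)}2,\qquad f_3=\frac{s^2(s-3c)}6 .$$
Since $s(T)=0$, we get $b_iU_i(T,0)a_i=f_3(T)=0$.

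Next write $b_iU_i(T,\xi)=(w_0,\dots,w_3)$. Then $w_3=1$, and the other entries vanish at $\xi=T$. While the $j$-th merge is available, $dw_{j-1}=-w_j\,ds$. Before that, $w_{j-1}$ is constant. We compute $\varphi_i=w_1f_1+2w_2f_2+3f_3$ phase by phase.

- In phase 3, $w_2=-s$ and $w_1=s^2/2$. So
$$\varphi_i=s^2\Big(\frac{s-c}2-(s-2c)+\frac{s-3c}2\Big)=0.$$
- In phase 2, $w_2=-3c$, $w_1=3cs-\frac92c^2$ and $f_3=0$. So
$$\varphi_i=\Big(3cs-\frac92c^2\Big)(s-c)-3cs(s-2c)=\frac32c^2(3c-s).$$
- In phase 1, $w_1=\frac32c^2$ and $f_2=f_3=0$. So $\varphi_i=\frac32c^2(s-c)$.
- In phase 0, $f_1=f_2=f_3=0$. So $\varphi_i=0$. $\square$

*Proof of Claim 4.5.* The *window* of a row is the stretch between its first and third releases. Different rows have disjoint windows, so $A_{ij}=0$ for any two rows. There are as many rows as columns. Hence $\operatorname{haf}(A)$ is the permanent of the row-by-column block of $A$.

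Within a window, $s$ increases from $1$ to $3$. The row has $\varphi=\frac32\Lambda(s)$ there, where $\Lambda(s)=1-|s-2|$. By Claim 4.4, its entry against a column is as follows.

| Phase of the column during the window | Entry |
|---|---|
| $0$ throughout, or $3$ throughout | $0$ |
| $1$ throughout | $9\int_1^3\Lambda(s)(s-2)\,ds=0$ |
| $2$ throughout | $9\int_1^3\Lambda(s)(6-s)\,ds=36$ |
| changes from $0$ to $1$ at $s=2$ | $9\int_2^3(3-s)(s-2)\,ds=\frac32$ |

The order of arrivals allows no other case. Row $x$ therefore has entry $\frac32$ in the columns $e\ni x$. Row $e=xy$ has entry $36$ in columns $e$ and $y$. All other entries of the block are zero.

Consider a nonzero term of the permanent. The rows in $X$ select one edge at each vertex of $X$. Every unselected column $e$ must be matched to row $e$. The rows of the selected edges must then be matched bijectively to their endpoints in $Y$. So the nonzero terms correspond to the perfect matchings of $\Gamma$, and each equals $(3/2)^h36^{|\mathcal E|}$. $\square$

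### 4.3 Complexity of the infinite-sites likelihood

Fix $\theta=a/b$ with positive integers $a,b$. For integers $d_1,\dots,d_q\ge2$ with sum $J$, and variables $u_1,\dots,u_r$, define
$$\Psi(\mathbf u)=\sum_{t_1,\dots,t_q\in[r]}\ \prod_{t=1}^r\theta^{(n_t)}\ \prod_{i=1}^qu_{t_i}^{d_i},\qquad n_t=|\{i:t_i=t\}|.$$
The next lemma carries out the passage from likelihoods to free variables.

**Lemma 4.6.** *With an oracle for $L_\theta$, the value $\Psi(\mathbf u)$ at $\mathbf u\in\mathbb Z^r$ can be computed in time polynomial in $J$, $r$ and the bit length of $\mathbf u$.*

We first deduce the theorem from it.

*Proof of Theorem 1.4.* The number $\theta^{(m)}$ is the sum of $\theta^{\#\text{cycles}}$ over the permutations of $m$ objects. Apply this to each set $\{i:t_i=t\}$ and exchange the order of summation. We get
$$\Psi(\mathbf u)=g(P_1(\mathbf u),\dots,P_J(\mathbf u)),\qquad\text{where}\qquad g(\mathbf y)=\sum_{\pi\in S_q}\ \prod_{c\text{ a cycle of }\pi}\theta\,y_{d(c)}$$
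and $d(c)=\sum_{i\in c}d_i$. The polynomial $g$ does not depend on $r$.

Let $g_h$ be the homogeneous component of $g$ of degree $h$. Repeating every coordinate of $\mathbf u$ exactly $z$ times multiplies all power sums by $z$. So Lemma 4.6 and interpolation in $z$ give an oracle for $g_h(P_1(\mathbf u),\dots,P_J(\mathbf u))$. By Lemma 4.1, we can evaluate $g_h$ at any integer point.

Now take $q=2h$, and index the $d_i$ by the vertices of $\Gamma$. With $M=2h^2$, give the $i$-th vertex of $X$ the exponent $M+i$, and give the $i$-th vertex of $Y$ the exponent $2M+hi$. Then:

- the sums of one exponent from each side are distinct and lie in $(3M,4M]$;
- no single exponent lies in this range, and no sum of two exponents from the same side does.

Set $y_j=1$ if $j$ is the sum of the exponents at the ends of an edge of $\Gamma$, and $y_j=0$ otherwise. A permutation that contributes to $g_h(\mathbf y)$ has $h$ cycles and no fixed point. All its cycles therefore have length two, and each is an edge of $\Gamma$. Thus $g_h(\mathbf y)=\theta^h\operatorname{pm}(\Gamma)$, and Theorem 2.1 completes the proof. $\square$

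*Proof of Lemma 4.6.* The number $b^q\Psi(\mathbf u)$ is an integer of polynomial bit length. Put $R=2r+q+1$. By Chinese remaindering, it suffices to compute $\Psi(\mathbf u)$ modulo each prime $p>2(a+b)R+J$ in time polynomial in $p$. Fix such a prime.

**Marked epochs.** Let $m_1>\dots>m_R$ be the $R$ smallest integers $m\ge2$ with $v_p(\lambda_m)>0$. These are the $m$ congruent to $0$ or to $1-\theta$ modulo $p$. We take the sample size to be $n=m_1\le Rp$, and call $m_1,\dots,m_R$ the *marked* epochs.

Both $n$ and $b(n-1)+a$ are less than $p^2$. Hence
$$v_p(\lambda_{m_t})=\delta,\qquad\text{where }\delta=1\text{ if }\theta\ne1\text{ and }\delta=2\text{ if }\theta=1 .$$
So $\rho_t=p^\delta/\lambda_{m_t}$ is a $p$-adic unit. For unmarked $m$, the number $\lambda_m$ is itself a unit.

Put $m_{R+1}=1$. *Slot* $t$ consists of the $\sigma_t=m_t-m_{t+1}$ merges that follow epoch $m_t$. Its *interior* epochs are those strictly between $m_t$ and $m_{t+1}$. There are two cases.

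- If $\theta\neq1$, the two residues alternate among the $m_t$. We have $2\le m_R<p$, and $1\le\sigma_t<p$ for all $t$.
- If $\theta=1$, then $m_R=p$, and $\sigma_t=p$ for all $t<R$.

In both cases, at least $r$ of the slots $1,\dots,2r$ satisfy $\sigma_t\equiv1-\theta\pmod p$. Fix $r$ of them and call them *active*.

**The data.** Take disjoint pairs of leaves $I_1,\dots,I_q$, and choose a leaf $l_i\in I_i$ in each. Build sets $B_1\subset\dots\subset B_R$ as follows:

- $B_1$ is a single new leaf;
- $B_{t+1}$ is $B_t$ together with a new leaf, for $t\le2r$;
- $B_{2r+i+1}=B_{2r+i}\cup I_i$, for $i\in[q]$.

The remaining $F=n-|B_R|$ leaves are *fillers*. We have $F\ge1$, since $n>p>2R$.

Let $K_1,\dots,K_R\in[p,2p)$ be integers, to be chosen later. The data $D$ has $K_t$ mutations with carrier set $B_t$, one with carrier set $I_i$, and $d_i-1$ with carrier set $\{l_i\}$. The mutations of the last two kinds are the *item mutations*, and there are $J$ of them. The matrix $D$ has size polynomial in $p$.

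**Histories as words.** The data determine the shape of the tree inside $B_R$. Record a ranked tree by the word that lists its merges, using the following letters:

- $\beta_t$ for the merge that creates $B_{t+1}$, where $1\le t<R$;
- $\gamma_i$ for the merge that creates $I_i$;
- $*$ for the merge that joins $B_R$ itself to another lineage;
- $f$ for each of the other $F-1$ merges.

The words that occur are exactly those in which the $\beta_t$ come in order, $\gamma_i$ precedes $\beta_{2r+i}$, and $*$ follows $\beta_{R-1}$.

Let $\chi$ be $F$ minus the number of letters $f$ before $*$. Each word comes from exactly $\nu(F)\chi$ ranked trees. Indeed, we choose the induced ranked tree on the fillers, and then one of the $\chi$ possible partners of $B_R$.

The word determines the epochs in which each mutated set is a lineage. Therefore $Z'=Z(D)/\nu(F)$ is a sum over words and placements, each term being $\chi$ times the weight (3.1). By Lemma 3.3, the oracle gives us $Z'$.

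Let $Z_0$ be the part of this sum in which all mutations are placed in marked epochs. Put
$$\kappa=\binom{m_R}2\cdot\prod_{t<R}\sigma_t\cdot\prod_{t\le R}\lambda_{m_t}^{-K_t}\cdot p^{-\delta J}.$$
We need two claims, which are proved below.

**Claim 4.7.** $v_p(Z'-Z_0)>v_p(\kappa)$.

**Claim 4.8.** *With $n_t=|\{i:t_i=t\}|$,*
$$\frac{Z_0}{\kappa}=\sum_{\substack{t_1,\dots,t_q\\1\le t_i<2r+i}}\ \prod_{t<R}(\sigma_t-1)_{n_t}\ \sum\ \frac{\prod_{t\le R}(K_t+1)^{(k_t)}\rho_t^{k_t}}{\prod_{C,t}k_{C,t}!}.\tag{4.2}$$
*The inner sum is over the numbers $k_{C,t}$ of item mutations with carrier set $C$ placed in epoch $m_t$, and $k_t=\sum_Ck_{C,t}$. The mutations on $\{l_i\}$ may use the indices $1\le t\le t_i$. The mutation on $I_i$ may use the indices $t_i<t\le2r+i$.*

Since $J<p$, the right side of (4.2) is $p$-integral. By Claim 4.7 it is congruent to $Z'/\kappa$, so we can compute it modulo $p$.

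**Choosing the multiplicities.** Define $W_0,\dots,W_R\in\mathbb F_p$ by giving the active slots the values $u_1,\dots,u_r$ and setting all other $W_t$ to $0$. Put $w_t=W_t-W_{t-1}$. For $z\in\mathbb F_p$, choose $K_t\in[p,2p)$ with $(K_t+1)\rho_t\equiv zw_t$. Then
$$(K_t+1)^{(j)}\rho_t^{\,j}\equiv\prod_{i=0}^{j-1}(zw_t+i\rho_t).$$
So (4.2) becomes a polynomial in $z$ of degree at most $J<p$, which we can interpolate. By the multinomial theorem, its coefficient of $z^J$ is
$$\sum_{t_1,\dots,t_q}\ \prod_{t<R}(\sigma_t-1)_{n_t}\ \prod_{i=1}^q\frac{W_{t_i}^{\,d_i-1}}{(d_i-1)!}\,\big(W_{2r+i}-W_{t_i}\big).$$

Here $W_{2r+i}=0$, so the $i$-th factor is $-W_{t_i}^{d_i}/(d_i-1)!$. It vanishes unless $t_i$ is active. For an active slot,
$$(\sigma_t-1)_{n_t}\equiv(-\theta)_{n_t}=(-1)^{n_t}\theta^{(n_t)}.$$
The two signs $(-1)^q$ cancel, and the coefficient equals $\Psi(\mathbf u)/\prod_i(d_i-1)!$ modulo $p$. This proves the lemma, given the two claims. $\square$

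Both claims use the following observation. Call a word *pinned* if every $B_t$ is a lineage in some marked epoch. The sets $B_1,\dots,B_R$ are lineages during disjoint, successive periods, and there are only $R$ marked epochs. So in a pinned word, $m_t$ is the only marked epoch in which $B_t$ is a lineage. It follows that $\beta_t$ lies in slot $t$, and that slot $R$ contains only $*$ and letters $f$. As $*$ runs through the places of slot $R$, the number $\chi$ takes the values $m_R-1,\dots,1$. These sum to $\binom{m_R}2$.

*Proof of Claim 4.7.* Call a mutation *stray* if it is placed in an unmarked epoch. The multinomial coefficients in (3.1) are integers. So a term with $j$ stray mutations has valuation at least $-\delta(\mu-j)$.

If $\theta\ne1$, then $\binom{m_R}2$ and all the $\sigma_t$ are units. Hence $v_p(\kappa)=-\mu$, and the claim follows.

Now let $\theta=1$, so that $v_p(\kappa)=R-2\mu$. If a word is not pinned, then $j\ge\min_tK_t\ge p>R$. Such terms have valuation greater than $R-2\mu$.

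Consider a term whose word is pinned and which has $j\ge1$. Call a slot *quiet* if no mutation is placed in its interior epochs. At least $R-j$ slots are quiet.

In a quiet slot $t<R$, move $\beta_t$ to any of the $p$ places, keeping the relative order of the other letters. This respects the constraints on words. The only possible obstacle would be a letter $\gamma_i$ in the same slot with $t=2r+i$. But then the mutation on $I_i$ would lie in an interior epoch, and the slot would not be quiet. The move also keeps the placement valid, and changes neither its weight nor $\chi$.

If slot $R$ is quiet, move $*$ within it in the same way. Only $\chi$ changes, and its values sum to $\binom p2$.

These moves partition the terms into classes. The sum over a class gains a factor $p$ from each quiet slot. Its valuation is therefore at least
$$-2(\mu-j)+(R-j)>R-2\mu .\qquad\square$$

*Proof of Claim 4.8.* Every word that contributes to $Z_0$ is pinned. Let $t_i$ be the slot containing $\gamma_i$. The set $\{l_i\}$ is a lineage in the marked epochs with $t\le t_i$. The set $I_i$ is a lineage in those with $t_i<t\le2r+i$. Since $I_i$ carries a mutation, we must have $t_i<2r+i$.

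Fix $t_1,\dots,t_q$. A slot $t<R$ contains $\beta_t$, exactly $n_t$ distinct letters $\gamma_i$, and otherwise letters $f$. No order constraint applies within the slot. So it can be arranged in $(\sigma_t)_{n_t+1}=\sigma_t\,(\sigma_t-1)_{n_t}$ ways. This formula correctly gives $0$ when the letters do not fit. Slot $R$, weighted by $\chi$, contributes $\binom{m_R}2$.

All $K_t$ mutations on $B_t$ lie in epoch $m_t$. By (3.1), that epoch contributes
$$\frac{(K_t+k_t)!}{K_t!\prod_Ck_{C,t}!}\,\lambda_{m_t}^{-K_t-k_t}=\lambda_{m_t}^{-K_t}\,p^{-\delta k_t}\,\frac{(K_t+1)^{(k_t)}\rho_t^{k_t}}{\prod_Ck_{C,t}!}.$$
Since $\sum_tk_t=J$, multiplying these factors and dividing by $\kappa$ gives (4.2). $\square$

## 5 Open problems

Our results leave several questions.

- Both reductions depend on exact cancellation. Does either probability have a fully polynomial randomized approximation scheme? This is the question that matters most for inference.
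- The gene trees in Theorem 1.3 are far from concordant with the species tree, while concordant gene trees are easy [TSP21]. It would be useful to determine how the complexity grows with the amount of discordance.
- The data in Theorem 1.4 contain a long chain of nested carrier sets. Is the likelihood still hard when the nesting depth is bounded?
- In the structured coalescent, lineages migrate between subpopulations and again interact in pairs. Can Lemma 4.2 be used to show that the likelihood of a dated genealogy is hard in that model?
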